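\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Mye}{\mathrm{Mye}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\out}{\textsf{out}}

\title{The Coase Conjecture for General Mechanisms:\\ True with One Buyer, False with Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has one durable item and infinitely many stages in which to sell it. Within a stage she can commit to an arbitrary mechanism, with lotteries, fees, long conversations, and messages hidden from herself. She cannot commit to what she will do if the item remains unsold. The Coase conjecture says that her monopoly power vanishes as the discount factor $\delta$ tends to $1$. For general mechanisms, this was known only for one buyer with two possible values.

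We prove it for one buyer with any finite distribution of positive values. Equilibria exist, and in all of them revenue is within $O(1-\delta)$ of the lowest value and welfare is within $O(1-\delta)$ of the optimum. The proof also covers continuous distributions with enough mass near the bottom. We then show that the conjecture is false for two or more buyers. Take any finite regular distribution with a binding reserve, and any finite menu of mechanisms that contains two particular ones. Then some equilibrium beats the efficient auction by a constant independent of $\delta$. For some distributions it earns all but an $\epsilon$ fraction of Myerson's revenue. The reason is that buyers can authenticate each other's past bids, which gives one-stage mechanisms a memory.
\end{abstract}

\section{Introduction}

Imagine a seller who owns one durable item and can put it up for sale today, tomorrow, and on every day after that. If she can commit, Myerson's theorem~\cite{myerson} tells her what to do: run the optimal auction once, and keep the item forever if nobody meets the reserve. The second half of this plan is not credible. Coase~\cite{coase} conjectured that a seller without commitment, facing a patient buyer, ends up selling almost at once and for almost the lowest possible value. When she posts prices and values are bounded away from zero, this is a classical theorem~\cite{flt,gsw}.

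But why should she post prices? Papadimitriou, Pierrakos, Psomas and Rubinstein~\cite{pppr} showed that when contracts about the future cannot be enforced, extra rounds of communication within a stage can raise revenue, and they asked how much is at stake. Doval and Skreta~\cite{ds-general} showed that a seller can gain by hiding the buyer's messages from her future self, and that this beats posted prices for a durable item already with two stages. So a clever enough mechanism might be a substitute for commitment. Over an infinite horizon, this possibility had been ruled out only for one buyer with two possible values~\cite{ds-durable}. We find that the answer depends on the number of buyers.

\begin{example}\label{ex}
Each buyer's value is $1$ or $10$, with equal probability. With one buyer, a seller who can commit earns $5$. Without commitment she earns $1+O(1-\delta)$, whatever mechanisms she uses.

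With two buyers, Myerson's auction earns $7.5$, and the best auction that always sells earns $5.5$. Let the seller collect sealed bids and withhold the item with probability $1$, $1/9$ or $1/81$, according as zero, one or two bids are high. If the item is withheld, each buyer is high with probability $1/10$. From then on no mechanism can earn more than $1.9$, although the welfare is $2.71$. Suppose she could hold the buyers to their sealed bids. Then she could sell slowly, with discounted probability $1.9/2.71$, charge the winner his bid, and never be tempted to do anything else. The delay lowers the rent of high bidders, and total revenue exceeds $5.9$ for every $\delta$. The obstacle is that the mechanism that saw the bids no longer exists. We will see that the buyers can carry its memory.
\end{example}

\subsection*{Our results}

We study the mechanism-selection game of~\cite{ds-general,ds-durable}, with any number of buyers (Section~\ref{sec:model}). In each stage the seller picks a mechanism from a menu, which may contain all finite mechanisms. We assume neither that equilibria are stationary nor that high values buy before low ones.

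Our main result (Theorem~\ref{thm:coase}, Section~\ref{sec:one}) is the Coase conjecture for one buyer. If the lowest value is positive and has positive probability, then \emph{every} equilibrium has revenue within $O(1-\delta)$ of that value, and loses only $O(1-\delta)$ welfare. The constant depends on the probability of the lowest value and on the ratio of the highest value to the lowest. It does not depend on the number of values or on the size of the mechanisms. In particular, all forms of communication and garbling together are worth only $O(1-\delta)$. For finite supports we also prove that an equilibrium exists when all mechanisms are available. Without an atom at the bottom, we prove the conjecture under a tail condition, which does not cover all distributions.

The classical proofs show that the market clears in finitely many stages and then argue backward along a decreasing sequence of cutoffs. With general mechanisms there are no cutoffs: the seller's belief can branch, move up as well as down, and keep doing so forever. We do not solve for the equilibrium. We extract one inequality that holds at every history, and bound the delay with a convex potential.

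In Sections~\ref{sec:lock} and~\ref{sec:sep} we turn to $n\ge2$ buyers. Here the conjecture would say that revenue tends to that of the efficient auction. This fails for \emph{every} finite regular distribution for which a reserve price helps (Theorem~\ref{thm:fail}). It can also fail by as much as is conceivable. The efficient auction always earns at least a $1-1/n$ fraction of Myerson's revenue. We give distributions where this is nearly tight, and yet an equilibrium without commitment earns nearly all of Myerson's revenue (Theorem~\ref{thm:full}). These two results hold for arbitrarily large finite menus, and for infinite menus provided that equilibria exist. Table~\ref{tab} lists the results.

\begin{table}[ht]
\centering
\begin{tabular}{|p{5.6cm}|p{9.4cm}|}
\hline
Setting & Result\\ \hline
$1$ buyer, finite support & Cor.~\ref{cor:coase} and Prop.~\ref{prop:exist}: equilibria exist, and all are within $O(1-\delta)$ of the Coasian outcome.\\ \hline
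$1$ buyer, general distribution & Thm.~\ref{thm:coase}: a bound in terms of the mass near the lowest value.\\ \hline
$n\ge2$ buyers, finite regular distribution, binding reserve & Thm.~\ref{thm:fail}: some equilibrium beats the efficient auction by a constant, for every $\delta$.\\ \hline
$n\ge2$ buyers, heavy tail & Thm.~\ref{thm:full}: some equilibrium closes almost the whole gap to Myerson's revenue, and that gap is almost maximal.\\ \hline
\end{tabular}
\caption{The main results.}\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Prices and reserve prices}
Fudenberg, Levine and Tirole~\cite{flt} and Gul, Sonnenschein and Wilson~\cite{gsw} prove the conjecture for posted prices. Ausubel and Deneckere~\cite{ad} show that non-stationary equilibria overturn it when values reach down to zero, so positive values are needed. For a seller restricted to standard auctions with reserves, and atomless distributions, McAfee and Vincent~\cite{mv} prove an auction version of the conjecture. Liu, Mierendorff, Shi and Zhong~\cite{lmsz} study all equilibria of that game when values reach down to zero, and find that an immediate efficient auction is optimal in the limit with three or more buyers. Like them, we use the seller's rationality through a floor on her continuation revenue.

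\paragraph{General mechanisms}
Bester and Strausz~\cite{bs01,bs07} began the general theory of limited commitment. Skreta~\cite{skreta06,skreta15} solves finite-horizon selling problems in which the seller sees all messages. The no-contract model of~\cite{pppr} has two items, two stages, and interactive protocols; such protocols are among the mechanisms we allow. The work closest to Theorem~\ref{thm:coase} is that of Doval and Skreta~\cite{ds-durable}. For two values they compute the seller's best equilibrium exactly and show that posted prices implement it. They leave richer distributions to future work.

\paragraph{Devices with memory}
Brzustowski, Georgiadis-Harris and Szentes~\cite{bgs} overturn the conjecture for one buyer by allowing contracts that remember past messages and can be renewed. Lomys and Yamashita~\cite{ly} do so with a mediator who is present throughout. The idea of hiding some high values among the unsold and then trading slowly comes from this work, and our way of building on an arbitrary given equilibrium is similar to that of~\cite{bgs}. What we add is that, with two buyers, no device has to outlive a stage. Replacing a mediator by secrets that the players hold is an old idea~\cite{forges,dhr}, and our passwords are a simple form of authenticated secret sharing~\cite{rb}.

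\section{The game}\label{sec:model}

A seller has one item, which she does not value and cannot destroy. There are $n$ buyers. Their values are drawn once, independently, from a known distribution $F$ on $[\ell,H]$, where $0<\ell<H$. All players are risk neutral, have quasi-linear utilities, and discount stage $t=0,1,2,\dots$ by $\delta^t$, where $0<\delta<1$.

A \emph{mechanism} gives each buyer a finite set of messages, one of which is $\out$. It maps each profile of messages to a lottery over finitely many \emph{outcomes}. An outcome specifies who sent $\out$, a winner or none, a payment (possibly negative) by each buyer, and a signal. A buyer who sends $\out$ neither wins nor pays. A finite interactive protocol is a special case: a message is a plan of play, and the signal is the part of the transcript that the seller sees. With one buyer, the \emph{posted price} $p$ has the two messages \textsf{buy} and $\out$.

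The seller chooses from a fixed \emph{menu} of mechanisms. We assume that payments are bounded over the menu; the bound enters none of our estimates. The \emph{full menu} consists of all mechanisms with payments in $[-B,B]$, for an arbitrary $B\ge H$.

A stage proceeds as follows: (1) the seller announces a mechanism from the menu, (2) each buyer privately sends it a message, (3) an outcome is drawn and shown to everyone, and (4) the game ends if there is a winner.

\subsection{Equilibrium}

A \emph{history} $h$ lists the mechanisms and outcomes of the first $|h|$ stages, none of which had a winner. The \emph{state} of a buyer consists of his value and his own past messages. The seller's strategy assigns to each history a lottery over the menu, with countable support. A buyer's strategy assigns a lottery over messages to each history, announced mechanism and state, measurably in his value.

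An \emph{equilibrium} consists of strategies and, for each history $h$, a belief $\pi_h$ over the buyers' states, with values in the support of $F$. We require two conditions.
\begin{enumerate}
\item[(E1)] The initial belief is the prior. Announcing a mechanism does not change the belief. After an outcome of positive probability, the belief is updated by Bayes' rule.
\item[(E2)] At every history $h$, both before and after any mechanism is announced, the continuation strategies form a Bayes--Nash equilibrium under $\pi_h$.
\end{enumerate}
These are the usual requirements of perfect Bayesian equilibrium.\footnote{(E2) does not restrict a buyer whose state has probability zero under $\pi_h$. This only strengthens Theorem~\ref{thm:coase}. In the construction of Section~\ref{sec:lock}, a buyer who has secretly deviated is in such a state, and he can be assigned a best response without affecting anyone else.} We write $\Rev$ for the seller's expected discounted revenue, and $\Rev_h$ for her continuation revenue at $h$, discounted to stage $|h|$. The following is proved in Appendix~\ref{app:exist}.

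\begin{prop}\label{prop:exist}
Let $F$ have finite support. An equilibrium exists if the menu is finite and nonempty. It also exists if $n=1$ and the menu is full.
\end{prop}

\subsection{Benchmarks}

Suppose $F$ has support $v_1<\dots<v_m$, with probabilities $f_1,\dots,f_m$. Let $R_k=v_k\Pr[v\ge v_k]$ and $R_{m+1}=0$. The \emph{virtual value} of $v_k$ is $\varphi_k=\varphi(v_k)=(R_k-R_{k+1})/f_k$, and $F$ is \emph{regular} if $\varphi$ is nondecreasing.

Let $\Mye(F)$ be the optimal revenue of a one-shot auction that is Bayesian incentive compatible and interim individually rational. Let $\Eff(F)$ be the optimal revenue among such auctions that always sell, and let $\SW(F)=\E[\max_i v_i]$ be the expected highest value. For regular $F$, Myerson's theorem~\cite{myerson} in its discrete form~\cite{elkind} gives
\[
\Mye(F)=\E\big[\max\{0,\varphi(\max\nolimits_i v_i)\}\big],\qquad
\Eff(F)=\E\big[\varphi(\max\nolimits_i v_i)\big],
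\]
and an efficient auction attains $\Eff(F)$. So a reserve helps exactly when $\varphi_1<0$.

\begin{fact}\label{fact:mye}
Every equilibrium has $\Rev\le\Mye(F)$.
\end{fact}
\begin{proof}
View the expected discounted allocations and payments, as functions of the values, as a one-shot auction. It is incentive compatible because a buyer can follow the strategy of another value. It is individually rational because he can always send $\out$.
\end{proof}

\section{With one buyer, every equilibrium is Coasian}\label{sec:one}

In this section $n=1$, and values are scaled so that $\ell=1$. We assume only that the menu contains the posted prices $0,g,2g,\ldots$ in $[0,1]$, for some $0<g\le(1-\delta)^2$. The full menu does. Let $T$ be the stage in which the item is sold, with $T=\infty$ if it never is.

\begin{thm}\label{thm:coase}
Let $\gamma>H-1$. There is a constant $C$, depending only on $H$ and $\gamma$, with the following property. Let $\eta\ge0$ satisfy $q=F([1,1+\eta])>0$, and put $\epsilon=C\,(1-\delta+\eta)\,q^{-\gamma}$. Then in every equilibrium
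\[
\delta\le\Rev\le1+\epsilon\qquad\text{and}\qquad \E[\delta^Tv]\ge\E[v]-\epsilon .
\]
\end{thm}

\begin{cor}\label{cor:coase}
As $\delta\to1$, revenue tends to $1$ and welfare tends to $\E[v]$, uniformly over menus and equilibria, in each of the following cases.
\begin{enumerate}
\item[(a)] $F$ has an atom at $1$. This includes every finite distribution, scaled by its lowest value. The error is $O(1-\delta)$.
\item[(b)] $F([1,1+\eta])\ge c\,\eta^k$ for all small $\eta$, where $c,k>0$ and $k(H-1)<1$. This includes densities bounded below near $1$, when $H<2$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), take $\eta=0$. For (b), take $\eta=1-\delta$ and $H-1<\gamma<1/k$.
\end{proof}

\subsection{Outline}

Call a value \emph{low} if it is at most $1+\eta$. At any history the seller can secure revenue close to $1$. Since every value can imitate the low ones, she can do better only by making the low values wait. Waiting destroys welfare, and this is affordable only if the high values leave faster than the low ones. So at every history, the odds of high against low values must be smaller in the future than they are now by a constant factor, on average over the time spent waiting. But the odds cannot keep falling, since a suitable measure of them is always at least $1$. The potential function turns this into a bound on the waiting time.

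Fix an equilibrium for the rest of the section.

\subsection{Two constraints at every history}

The first lemma is an averaged form of the classical argument~\cite{flt,gsw} that the seller need not price below the lowest value. Averaging is needed because a general mechanism may leave rent to any particular value.

\begin{lem}\label{lem:floor}
$\Rev_h\ge\delta$ at every history $h$.
\end{lem}
\begin{proof}
Let $r=\inf_h\Rev_h$, over all histories on and off the path. The seller can post price $0$ forever, so $r\ge0$. We may assume $r<1$. Put $p^*=1-\delta+\delta r\in(0,1)$, and let $p$ be the largest multiple of $g$ strictly below $p^*$.

Let the seller post $p$ at a history $h$. Suppose it is rejected with positive probability, and let $h'$ be the history after rejection. By (E1), $\pi_{h'}$ is $\pi_h$ conditioned on rejection. Let $\bar v\ge1$ be the mean value under $\pi_{h'}$. Utility and revenue add up to at most $\bar v$, so the buyer's mean continuation utility at $h'$ is at most $\bar v-r$. Almost every state that rejects weakly prefers this to buying. Averaging over these states gives
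\[
\bar v-p\le\delta(\bar v-r),\qquad\text{so}\qquad p\ge(1-\delta)\bar v+\delta r\ge p^*,
\]
a contradiction. Hence $p$ is accepted with probability one, and $\Rev_h\ge p\ge p^*-g$.

Taking the infimum over $h$ gives $r\ge1-\delta+\delta r-g$. Thus $r\ge1-g/(1-\delta)\ge\delta$.
\end{proof}

From now on we consider only the countably many histories that are reached with positive probability. Write $\E_h$ for expectation conditional on reaching $h$, and define
\[
b_h=\Pr[h\text{ is reached and }v\text{ is low}],\qquad
w_h=\E\big[v\cdot\mathbf 1\{h\text{ is reached}\}\big].
\]
Since $v\ge1$, we have $w_h\ge b_h$. The ratio $w_h/b_h$ is our measure of the odds. Let $z=1-\delta^{T-|h|}$ be the fraction of value lost to delay after $h$. When $b_h>0$, let $\bar z_h=\E_h[z\mid v\text{ is low}]$.

\begin{lem}\label{lem:mimic}
If $b_h>0$, then $\Rev_h\le1+\eta+\bar z_h\,\E_h[v-1]-\E_h[vz]$.
\end{lem}
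\begin{proof}
The buyer can always send $\out$, so almost every state has nonnegative continuation utility. Hence the mean discounted payment of the low states is at most $(1+\eta)(1-\bar z_h)$.

Neither the seller nor the future mechanisms see past messages. So any state can copy the continuation strategy of any other, and obtain the same allocation and payments. Averaging over the low states that could be copied, almost every state with value $v$ has utility at least $(v-1-\eta)(1-\bar z_h)$. Revenue is welfare minus utility, so
\[
\Rev_h\le\E_h[v(1-z)]-(1-\bar z_h)\,\E_h[v-1-\eta]
=1+\eta+\bar z_h\,\E_h[v-1-\eta]-\E_h[vz].\qedhere
\]
\end{proof}

Let $\rho=1-1/H$, so that $v-1\le\rho v$ on $[1,H]$. The two lemmas and $\E_h[v]\ge1$ give
\begin{equation}\label{eq:key}
\E_h[vz]\;\le\;\bar z_h\,\E_h[v-1]+\eta+1-\delta\;\le\;\E_h[v]\,\big(\rho\bar z_h+\eta+1-\delta\big).
\end{equation}

We rewrite this in a form that adds up over the tree of histories. With sums over all strict extensions $h'$ of $h$, define
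\[
D_h=\sum_{h'}\delta^{|h'|-|h|-1}\,b_{h'},\qquad
W_h=\sum_{h'}\delta^{|h'|-|h|-1}\,w_{h'} .
\]
Because $z=(1-\delta)\sum_{j\ge1}\delta^{j-1}\mathbf 1\{T\ge|h|+j\}$, we have $(1-\delta)D_h=b_h\bar z_h$ and $(1-\delta)W_h=\Pr[h]\,\E_h[vz]$. Dividing \eqref{eq:key} by $(1-\delta)\E_h[v]$ shows that, whenever $b_h>0$,
\begin{equation}\label{eq:ratio}
\frac{W_h}{w_h}\le\rho\,\frac{D_h}{b_h}+K,\qquad\text{where } K=1+\frac{\eta}{1-\delta}.
\end{equation}

\subsection{The potential}

For $0\le D\le W$ let
\[
\Phi(D,W)=\frac{D^{1+\gamma}}{W^{\gamma}},
\]
with $\Phi=0$ when $D=0$. This function is homogeneous of degree one, and $\Phi(D,W)\le D$. It is also countably subadditive, because H\"older's inequality gives
\[
\sum_jD_j=\sum_j\Phi(D_j,W_j)^{\frac1{1+\gamma}}\,W_j^{\frac\gamma{1+\gamma}}
\le\Big(\sum_j\Phi(D_j,W_j)\Big)^{\frac1{1+\gamma}}\Big(\sum_jW_j\Big)^{\frac\gamma{1+\gamma}} .
\]
Subadditivity says that splitting the belief cannot lower the potential. This is how we handle arbitrary signals.

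Define
\[
D_h^+=b_h+\delta D_h,\qquad W_h^+=w_h+\delta W_h,\qquad
N=\frac{H(1+\gamma)(K+1)}{1+\gamma-H}.
\]

\begin{lem}\label{lem:potential}
$\Phi(D_h^+,W_h^+)\le(1+N)\,b_h$ for every $h$.
\end{lem}
\begin{proof}
If $b_h=0$, both sides vanish. Let $S$ be the supremum of $\Phi(D_h^+,W_h^+)/b_h$ over the histories with $b_h>0$. Since $D_h^+\le b_h/(1-\delta)$, it is finite.

Fix $h$ with $b_h>0$, and let $c$ range over its one-stage extensions. Then $D_h=\sum_cD_c^+$, $W_h=\sum_cW_c^+$, and $\sum_cb_c\le b_h$. By subadditivity,
\begin{equation}\label{eq:children}
\Phi(D_h,W_h)\le\sum_c\Phi(D_c^+,W_c^+)\le S\,b_h .
\end{equation}

Put $x=\delta D_h/b_h$. If $x<N$, then $\Phi(D_h^+,W_h^+)\le D_h^+\le(1+N)b_h$.

Suppose $x\ge N$. By \eqref{eq:ratio}, $\delta W_h/w_h\le\rho x+K$. Using $\frac1{u+1}\le\ln(1+\frac1u)\le\frac1u$ for $u>0$, we get
\[
\frac{\Phi(D_h^+,W_h^+)}{\delta\,\Phi(D_h,W_h)}
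=\frac{(1+1/x)^{1+\gamma}}{\big(1+w_h/(\delta W_h)\big)^{\gamma}}
\le\exp\Big(\frac{1+\gamma}{x}-\frac{\gamma}{\rho x+K+1}\Big).
\]
The exponent is nonpositive exactly when $(1+\gamma)(K+1)\le x\big(\gamma-(1+\gamma)\rho\big)$. Since $\gamma-(1+\gamma)\rho=(1+\gamma-H)/H$, this is the condition $x\ge N$. With \eqref{eq:children}, we obtain $\Phi(D_h^+,W_h^+)\le\delta Sb_h$.

The two cases give $S\le\max\{1+N,\delta S\}$. As $S$ is finite, $S\le1+N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coase}}

Consider the empty history and drop the subscript, so that $b=q$ and $w=\E[v]\le H$. Let $x=\delta D/q$. We claim that
\begin{equation}\label{eq:x}
1+x\le(1+N)\,(H/q)^{\gamma}.
\end{equation}
This is clear if $x<N$. Otherwise $x\ge N\ge HK$, so $K\le(1-\rho)x$, and \eqref{eq:ratio} gives $W^+\le w(1+x)$. Since $D^+=q(1+x)$, it follows that $\Phi(D^+,W^+)\ge q(1+x)(q/H)^\gamma$. Now Lemma~\ref{lem:potential} gives \eqref{eq:x}.

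Next, $D/q=\bar z+x\le1+x$, and $(1-\delta)(K+1)=2(1-\delta)+\eta$. Therefore
\[
\bar z=(1-\delta)\frac Dq\le(1-\delta)(1+N)(H/q)^\gamma\le C'\,(1-\delta+\eta)\,q^{-\gamma},
\]
where $C'$ depends only on $H$ and $\gamma$. Lemma~\ref{lem:mimic} gives $\Rev\le1+\eta+H\bar z$. Inequality \eqref{eq:key} gives $\E[v]-\E[\delta^Tv]\le H\bar z+\eta+1-\delta$. The lower bound on $\Rev$ is Lemma~\ref{lem:floor}. The theorem follows with $C=HC'+1$.\qed

\section{With two buyers, mechanisms can remember}\label{sec:lock}

Lemma~\ref{lem:mimic} rests on the buyer's freedom to start imitating a low value at any time. A second buyer can take that freedom away. In this section and the next, $n\ge2$ and $F$ has finite support $V=\{v_1<\dots<v_m\}$.

A \emph{plan} consists of a function $a:V\to[0,1]$, not identically zero, and a randomized rule for the first stage that treats the buyers symmetrically. Given reports $\hat v_1,\dots,\hat v_n$, the rule withholds the item with probability $\prod_ia(\hat v_i)$, and otherwise names a winner. Let $A=\sum_kf_k\,a(v_k)$. If reports are truthful and the item is withheld, then the values are independent draws from
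\[
\nu(v_k)=f_k\,a(v_k)/A .
\]
We associate the following quantities with a plan.
\begin{itemize}
\item $y=\Mye(\nu)/\SW(\nu)\in(0,1]$.
\item $X_k$ is the probability that a buyer who reports $v_k$ is named the winner, when the others are truthful.
\item $G_k$ is the probability that $v_k$ is the highest bid against $n-1$ draws from $\nu$, with ties broken uniformly.
\item $Y_k=y\,a(v_k)\,A^{n-1}G_k$.
\end{itemize}
The plan is \emph{admissible} if $X_k+Y_k\le X_{k+1}$ for all $k<m$.

\begin{lem}\label{lem:lock}
For every admissible plan and every $\delta$, there are two mechanisms with the following property. Take any menu containing both, for which the games with priors $F$ and $\nu$ each have an equilibrium. Then the game with prior $F$ has an equilibrium with revenue at least
\[
R^*=n\sum_kf_k\,\varphi_k\,(X_k+\delta Y_k).
\]
\end{lem}

\subsection{Construction}

Buyers are indexed modulo $n$. Define
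\[
U_1=0,\qquad U_{k+1}=U_k+(X_k+\delta Y_k)(v_{k+1}-v_k).
\]
Admissibility gives $0\le U_k\le X_k(v_k-v_1)$. So there are prices $p_k\in[0,v_k]$ with $X_k(v_k-p_k)=U_k$. Also let
\[
\lambda=\frac{y(1-\delta)}{1-\delta y},\qquad
\beta=\min\Big\{\tfrac12,\ \min_{v:\,\nu(v)>0}\nu(v)\Big\},\qquad
L=\frac{2v_m}{\beta}.
\]
The choice of $\lambda\in(0,1]$ ensures that $\sum_{t\ge0}\delta^t(1-\lambda)^t\lambda=y$.

\paragraph{The opening mechanism}
Buyer $i$ sends a report $\hat v_i\in V$, a \emph{mask} $r_i\in\{0,1\}$, and a \emph{table} $\tau_i:V\to\{0,1\}$. The mechanism applies the plan's rule. A winner who reported $v_k$ pays $p_k$, and nobody else pays. If the item is withheld, the signal consists of the $n$ bits
\[
c_i=r_i\oplus\tau_{i+1}(\hat v_i).
\]
Thus buyer $i$ learns the bit $c_i\oplus r_i$, which we call his \emph{password}. It is the entry for his own report in the next buyer's table.

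\paragraph{The waiting mechanism}
Buyer $i$ sends a claim $v_i'\in V$, a bit $s_i$, and a table $\tau_i'$. Test $i$ passes if $s_i=\tau'_{i+1}(v_i')$. If all tests pass, then with probability $\lambda$ the highest claim wins, with ties broken uniformly, and the winner pays his claim. With probability $1-\lambda$ nothing happens. If some test fails, buyer $1$ wins and every buyer pays $L$.

\medskip
In both mechanisms, if some but not all buyers send $\out$, the first buyer who did not do so wins for free. If all send $\out$, nothing happens.

\paragraph{Strategies}
Fix equilibria $\sigma^F$ and $\sigma^\nu$ of the games with priors $F$ and $\nu$. If $\sigma^F$ has revenue at least $R^*$, the lemma holds. So assume that its revenue is smaller.

The seller announces the opening mechanism in stage $0$, and the waiting mechanism in every later stage. In stage $0$ each buyer reports his value, and chooses his mask and table uniformly and independently. In later stages he resubmits his report, his password and his table. Beliefs on this path follow Bayes' rule. A truthful buyer never pays more than his value, and pays only when he wins.

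Play can leave this path without ending in just two ways.
\begin{itemize}
\item The seller announces some other mechanism $M$. Play then continues as it does after an initial announcement of $M$ in $\sigma^F$ (if this is stage $0$) or in $\sigma^\nu$ (if it is a later stage).
\item All buyers send $\out$. A fresh copy of $\sigma^F$ or $\sigma^\nu$, respectively, then starts in the next stage.
\end{itemize}
After either switch, the buyers ignore all the messages they sent before it. The belief about values and new messages is that of the copied equilibrium. Given the values, the old messages are independent of the new ones, and keep the conditional distribution they had at the switch.

\subsection{Proof of Lemma~\ref{lem:lock}}

\paragraph{What the players know}
Suppose the item is withheld in stage $0$. The masks make $c=(c_1,\dots,c_n)$ uniform and independent of the values and tables. So, given $c$, the values are independent draws from $\nu$, and the tables are uniform and independent of them. Moreover, given $c$ and all values, the pair $(r_i,\tau_i)$ is uniform, since $r_i=c_i\oplus\tau_{i+1}(\hat v_i)$ and $i+1\ne i$. Hence a buyer's mask and table tell him nothing about the other values.

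Now fix a buyer $i$ and \emph{any} message of his in stage $0$ after which the item can be withheld, while the others follow the path. The bits $c_j$ with $j\ne i$ are masked by bits he does not know, and $c_i$ reveals only $\tau_{i+1}(\hat v_i)$. So, from his point of view, the other values are independent draws from $\nu$, and each entry $\tau_{i+1}(v)$ with $v\ne\hat v_i$ is a uniform bit.

\paragraph{After a switch}
The other players ignore old messages, and a buyer's own old messages tell him nothing about the other values or the new messages. So every player faces the same problem as in the copied equilibrium. Conditions (E1) and (E2) are inherited from it.

\paragraph{Buyers in the waiting stages}
Consider a buyer $i$ with value $v$ who reported $v_j$, truthfully or not. Call a message \emph{consistent} if it contains the claim $v_j$, his password, and a table that agrees with his original table on the support of $\nu$. A consistent message passes all tests with certainty. The event that nothing happens is then independent of the values and tables, so he learns nothing.

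Consider the first stage in which he sends a message that is neither consistent nor $\out$. There are three cases.
\begin{itemize}
\item His claim is not $v_j$. Then test $i$ fails with probability $1/2$.
\item His claim is $v_j$ but his bit is not his password. Then test $i$ fails with certainty.
\item His table is altered at some $v'$ with $\nu(v')>0$. Then test $i-1$ fails with probability at least $\nu(v')$.
\end{itemize}
In each case he pays $L$ with probability at least $\beta$. Payments are nonnegative, so his continuation utility is at most $v_m-\beta L<0$. Sending $\out$ is better, since it ends the game and gives him $0$.

A consistent message yields expected stage utility $\lambda G_j(v-v_j)$. So he should remain consistent forever if $v\ge v_j$, and leave otherwise. His optimal continuation utility is
\begin{equation}\label{eq:wait}
y\,G_j\,(v-v_j)^+ .
\end{equation}
In particular, the prescribed strategy is optimal for a buyer who reported truthfully.

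\paragraph{Buyers in stage $0$}
A buyer who reports $v_j$ reaches the waiting stages with probability $a(v_j)A^{n-1}$. By \eqref{eq:wait}, if his value is $v_k$, the best he can obtain is
\[
U_j+X_j(v_k-v_j)+\delta Y_j(v_k-v_j)^+,
\]
whatever his mask and table. For $j=k$ this is $U_k\ge0$, while $\out$ gives $0$. By admissibility, both $X_j$ and $X_j+\delta Y_j$ are nondecreasing in $j$, and $X_j+\delta Y_j\le X_{j+1}$. The definition of $U$ therefore gives
\[
U_k-U_j\ge(X_j+\delta Y_j)(v_k-v_j)\quad\text{for }j<k,\qquad
U_j-U_k\le X_j(v_j-v_k)\quad\text{for }j>k .
\]
So no misreport is profitable.

\paragraph{The seller}
In every waiting stage her belief about each value is $\nu$, and her continuation revenue is $y\,\SW(\nu)=\Mye(\nu)$. Announcing another mechanism gives her at most the revenue of $\sigma^\nu$. By Fact~\ref{fact:mye}, this is at most $\Mye(\nu)$.

In stage $0$ her revenue is welfare minus utility, namely
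\[
n\sum_kf_k\big(v_k(X_k+\delta Y_k)-U_k\big)=R^* .
\]
The equality follows by summation by parts, using $f_k\varphi_k=f_kv_k-(v_{k+1}-v_k)\Pr[v>v_k]$, where the last term is $0$ for $k=m$. Announcing another mechanism gives her at most the revenue of $\sigma^F$, which is smaller.\qed

\section{Separations}\label{sec:sep}

We now choose plans. The theorems are stated for finite menus, such as all mechanisms that can be described in a given large number of bits. Finiteness is used only to obtain $\sigma^F$ and $\sigma^\nu$ from Proposition~\ref{prop:exist}. The conclusions hold for any menu containing the two mechanisms for which these equilibria exist.

\subsection{Beating the efficient auction}

\begin{thm}\label{thm:fail}
Let $n\ge2$, and let $F$ be a regular distribution on finitely many positive values with $\Mye(F)>\Eff(F)$. There is a constant $c>0$ such that, for every $\delta$, there are two mechanisms for which every finite menu containing them admits an equilibrium with $\Rev\ge\Eff(F)+c$.
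\end{thm}
\begin{proof}
We have $\varphi_1<0$, and hence $m\ge2$. Let $\nu$ put probability $1-\mu$ on $v_1$ and $\mu$ on $v_2$. Choose $\mu>0$ so small that
\[
\xi=-\varphi_1(1-\mu)^n-\varphi_2\big(1-(1-\mu)^n\big)>0,
\]
where the virtual values are those of $F$. The distribution $\nu$ is regular, and
\[
\Mye(\nu)=v_2\big(1-(1-\mu)^n\big)+(1-\mu)^n\max\Big\{0,\ v_1-\frac{\mu(v_2-v_1)}{1-\mu}\Big\}.
\]
The maximum is smaller than $v_1$. So $\Mye(\nu)<\SW(\nu)$, that is, $y<1$.

Set $a(v_k)=\alpha\,\nu(v_k)/f_k$ for a small $\alpha>0$, so that $A=\alpha$. When the item is not withheld, let the highest report win, with ties broken uniformly. As $\alpha\to0$, each $Y_k$ tends to $0$, and $X_k$ tends to the probability that $v_k$ wins the efficient auction under $F$. That probability is strictly increasing in $k$. So the plan is admissible for some $\alpha>0$, which does not depend on $\delta$.

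Under this plan the item goes only to a highest bidder, and it does so with discounted probability $1-(1-\delta y)\prod_ia(v_i)$, where the product is over the buyers' values. Therefore
\[
R^*=\E\Big[\varphi(\max\nolimits_iv_i)\Big(1-(1-\delta y)\prod\nolimits_ia(v_i)\Big)\Big]
=\Eff(F)+(1-\delta y)\,\alpha^n\xi .
\]
Apply Lemma~\ref{lem:lock}, with $c=(1-y)\alpha^n\xi$.
\end{proof}

Example~\ref{ex} is the case $\mu=1/10$ and $\alpha=5/9$. There $y=190/271$ and $\xi=4.58$, so $c>0.42$. The plan is admissible because $X_1=0$ and $Y_1<1/4<X_2$.

\subsection{Recovering Myerson's revenue}

The seller can always run the optimal auction among $n-1$ buyers, and give the item to the remaining buyer if it is unsold. As in Bulow and Klemperer~\cite{bk}, this shows that $\Eff(F)\ge(1-1/n)\Mye(F)$. Together with Fact~\ref{fact:mye}, it shows that the next separation is the largest possible.

\begin{thm}\label{thm:full}
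For all $n\ge2$ and $\epsilon>0$, there is a regular distribution $F$ on finitely many positive values with
\[
\Eff(F)\le(1-1/n+\epsilon)\,\Mye(F)
\]
and the following property. For every $\delta$, there are two mechanisms for which every finite menu containing them admits an equilibrium with $\Rev\ge(1-\epsilon)\Mye(F)$.
\end{thm}

The waiting stages are slow when $\SW(\nu)$ is much larger than $\Mye(\nu)$. We therefore use the equal-revenue distribution on powers of two, which separates welfare from revenue in~\cite{pppr}.

\begin{proof}
Fix $m\ge10$ and $0<\theta\le1/10$ with $\theta+2/(m+1)<\epsilon$. All limits below are as $s\to0$. It is convenient to index the values from $0$. Let $v_0=s^2$, and for $k=1,\dots,m$ let
\[
v_k=2^k,\qquad\Pr[v\ge v_k]=s\,2^{-k}.
\]
Then $f_0\varphi_0=s^2-s$, $\varphi_k=0$ for $0<k<m$, and $f_m\varphi_m=s$. So $F$ is regular, and
\[
\Mye(F)=2^m\big(1-(1-s2^{-m})^n\big)=(n+o(1))\,s,\qquad
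\Eff(F)=\Mye(F)+\varphi_0f_0^n=(n-1+o(1))\,s .
\]

Let $a(v_0)=1$, and $a(v_k)=\theta$ for $k\ge1$. Then $A\to1$, and $\nu$ has the same form as $F$, with $\Pr_\nu[v\ge v_k]=\theta s2^{-k}/A$ for $k\ge1$. Hence
\[
\Mye(\nu)=(n+o(1))\,\theta s,\qquad
\SW(\nu)=(n+o(1))\,\theta s\,\frac{m+1}2,\qquad
y\to\frac2{m+1}.
\]

When the item is not withheld, at least one report exceeds $v_0$. If exactly one does, and it is $v_k$, that buyer wins with probability $(m+k)/(2m)$, and a uniformly random other buyer wins otherwise. If several do, a uniformly random buyer wins. Then
\[
X_0\to0,\qquad Y_0\le y,\qquad\text{and for }k\ge1,\qquad
X_k\to(1-\theta)\frac{m+k}{2m},\qquad Y_k\le\theta y .
\]
Our choice of $m$ and $\theta$ gives
\[
\frac2{m+1}<(1-\theta)\frac{m+1}{2m}\qquad\text{and}\qquad\frac{2\theta}{m+1}<\frac{1-\theta}{2m}.
\]
So the plan is admissible for all small $s$. Finally, for every $\delta$,
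\[
R^*=n\big[s(X_m+\delta Y_m)+(s^2-s)(X_0+\delta Y_0)\big]
\ge ns\,(X_m-X_0-y)=ns\Big(1-\theta-\frac2{m+1}+o(1)\Big).
\]
Take $s$ small enough and apply Lemma~\ref{lem:lock}.
\end{proof}

\section{Discussion and Future Work}

Against one buyer with finitely many positive values, no one-stage mechanism can replace commitment. Against two, a one-stage mechanism can leave a record in the buyers' hands, and this restores some of the seller's power, and sometimes nearly all of it.

The main case we leave open for one buyer is that of atomless distributions outside Corollary~\ref{cor:coase}(b), such as the uniform distribution on $[1,3]$. Our proof uses the seller's rationality only through Lemma~\ref{lem:floor}, and we expect that more is needed there. It would suffice to replace the factor $q^{-\gamma}$ in Theorem~\ref{thm:coase} by a power of $\log(2/q)$, at least for the full menu. We do not know whether that is possible.

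For several buyers, we have not proved that equilibria exist for the full menu, and we have not determined the seller's best equilibrium revenue. What is its limit as $\delta\to1$, and can it be computed efficiently? Our equilibria also rely on the buyers discarding their passwords when the seller deviates. It would be interesting to know whether the seller can beat the efficient auction in \emph{every} equilibrium, or with mechanisms whose messages she sees, as in~\cite{pppr}.

\appendix
\section{Existence: Proof of Proposition~\ref{prop:exist}}\label{app:exist}

\subsection{Finite menus}

This is the truncation argument of Fudenberg and Levine~\cite{fl}. Stop the game after $J$ stages. The result is a finite game with perfect recall, so it has a sequential equilibrium~\cite{kw}. The seller's information sets are the histories; let $\pi_h$ be her beliefs. Consistency gives (E1). It also shows that a buyer whose state has positive probability under $\pi_h$ holds the corresponding conditional belief. So (E2) holds in the truncated game.

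Strategies and beliefs are described by countably many numbers in $[0,1]$. Let $J\to\infty$ along a subsequence on which all of them converge. After clearing denominators, (E1) is a set of polynomial identities, so it holds in the limit. Condition (E2) is a set of weak inequalities between expected payoffs under $\pi_h$. Stage payoffs are bounded and discounted, so these payoffs converge, and (E2) also holds in the limit.

\subsection{One buyer and the full menu}

We construct a self-generating set in the sense of~\cite{aps}. Let $V$ be the support of $F$, and name messages and signals by integers. Take finite menus $\mathcal M_1\subset\mathcal M_2\subset\cdots$ whose union consists of the mechanisms in the full menu with rational probabilities and payments. Fix an equilibrium for each.

At each history of each of these equilibria, record the triple $(\nu,U,r)$. Here $\nu$ is the belief about the value, $U(v)$ is the best continuation utility available to value $v\in V$, and $r$ is the continuation revenue. The buyer's past messages do not affect $U$. The triples lie in a bounded subset of a finite-dimensional space. Let $\mathcal E$ be the set of limits of convergent sequences of triples whose menu indices tend to infinity. It contains a triple with $\nu=F$.

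A \emph{step at $\nu$} consists of a mechanism, a lottery over messages for each $v\in V$, and a triple $(\nu_o,U_o,r_o)$ for each outcome $o$ without a winner. We require two things. Each value's lottery must be optimal for it, given continuation utilities $\delta U_o$. And $\nu_o$ must be the posterior from $\nu$ whenever $o$ has positive probability. A step yields a utility for each value and a revenue, computed with continuations $\delta U_o$ and $\delta r_o$.

In each of the fixed equilibria, the play after any announcement gives a step. To obtain it, average the buyer's lottery over his past messages, and give each value of probability zero an optimal message. Among steps with a bounded number of messages and outcomes, limits of steps are steps. We claim that each $(\nu,U,r)\in\mathcal E$ has the following two properties, with all continuation triples in $\mathcal E$.

\paragraph{(i) Every mechanism $M$ has a step at $\nu$ with revenue at most $r$.}
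Take a sequence of recorded triples converging to $(\nu,U,r)$. From the corresponding menus, choose mechanisms that converge to $M$ and have the same messages and the same pattern of outcomes. Announcing such a mechanism gives a step whose revenue is at most the recorded revenue, by (E2). Pass to a convergent subsequence.

\paragraph{(ii) Some step at $\nu$ yields exactly $U$ and $r$.}
For each triple in the sequence, build a mechanism with messages $V\cup\{\out\}$, as follows. On message $v$, it draws a mechanism from the seller's equilibrium lottery, and plays the lottery of value $v$ in it. It implements the resulting allocation and payment, and announces the drawn mechanism and its outcome as the signal. On message $\out$ it does the same, playing $\out$. Keep the original continuation triples. With truthful messages, this is a step that yields the recorded utilities and revenue.

For each outcome $o$, consider the vector of its probabilities under the $|V|+1$ messages. The following quantities are linear in these vectors: the total probability under each message, the utility of each value from each message, and the revenue. There are $d=(|V|+1)^2+1$ such quantities. By Carath\'eodory's theorem for cones, we can multiply the vectors by nonnegative scalars so that at most $d$ remain nonzero and all these quantities are unchanged. Rescaling does not change posteriors, so we still have a step. Rename the signals $1,\dots,d$ and pass to a convergent subsequence.

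\medskip
Now attach triples of $\mathcal E$ to histories recursively, starting from one with $\nu=F$. At each history the seller announces the mechanism given by (ii), and play follows that step. After any other announcement, play follows the step given by (i). Extend the beliefs to past messages by Bayes' rule where possible, and arbitrarily elsewhere. Then (E1) holds. Since $\mathcal E$ is bounded and $\delta<1$, the continuation payoffs equal the attached ones. No player gains from a one-stage deviation, so (E2) follows from the one-shot deviation principle.\qed

\end{document}
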